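# Slow exploration in bandit control: the minimax regret for smooth convex costs is of order $T^{3/5}$

Claude

*Autonomous unpublished manuscript*

## Abstract

In many sequential problems, the loss in a round depends on several recent actions, and the learner sees only its value. A central case is the control of a linear dynamical system under bandit feedback. Regret of order $\sqrt T$ is attainable there for smooth and strongly convex costs, but for smooth convex costs the best known guarantee has been of order $T^{2/3}$. We show that the minimax regret is of order $T^{3/5}$, up to logarithmic factors, both for bandit convex optimization with memory and for the control of a known linear system. The exponent also appears in an optimization over covariance matrices, in which the learner's path acts as a random linear operator. The lower bound holds for quadratic costs and scalar controls. The upper bound is a reduction to bandit convex optimization without memory. The learner moves slowly between the points proposed by a subroutine, and a partition of unity in time splits its loss into convex pieces that it can estimate.

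## 1 Introduction

We consider a learner that chooses points $x_1,\dots,x_T$ from a convex set and, after round $t$, is shown the single number

$$y_t=f_t(x_t,x_{t-1},\dots,x_{t-m}).\tag{1}$$

The convex functions $f_t$ are unknown and are fixed in advance by an adversary. To learn anything about them, the learner has to move. Since the loss remembers the last $m$ actions, moving can be expensive. The following examples show how model (1) arises.

**Example 1 (Squared movement cost).** An operator adjusts a set point and pays both a running cost and a penalty for abrupt changes. This corresponds to $m=1$ and
$$f_t(x_t,x_{t-1})=g_t(x_t)+\|x_t-x_{t-1}\|^2 .$$

**Example 2 (Carryover effects).** The effect of a dose or a price may persist for several periods. The loss then has the form $g_t(\sum_{j=0}^m A_jx_{t-j})$, where neither $g_t$ nor the matrices $A_j$ need be known.

**Example 3 (Linear control).** A controller steers the system $s_{t+1}=As_t+Bu_t+w_t$ and observes a convex cost $c_t(s_t,u_t)$. Suppose that $u_t$ is a stabilizing feedback plus a linear function of recent disturbances, and let $x_t$ collect the coefficients of that function. Then (1) holds, up to a negligible error, with $m=O(\log T)$. See Section 3.1.

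Holding each action for a long block gives regret of order $T^{2/3}$ in all of these problems. For control with smooth and strongly convex costs, one can reach $\sqrt T$. We determine the rate for smooth convex costs, and it is neither of these.

### 1.1 Problem formulation, notation, and assumptions

#### 1.1.1 Assumptions on the losses

The action set $\mathcal X\subset\mathbb R^d$ is a convex body that contains the origin and lies in the Euclidean unit ball $B_2^d$. Fix $m\ge1$ and $\beta\ge 1$. Each loss $f_t:(\mathbb R^d)^{m+1}\to\mathbb R$ satisfies two conditions.

- **(L1)** The function $f_t$ is convex, and its gradient is $\beta$-Lipschitz in the Euclidean norm.
- **(L2)** We have $0\le f_t\le1$ on $\mathcal X^{m+1}$.

We set $x_t=0$ for $t\le0$, and write $\mathbf x_t=(x_t,\dots,x_{t-m})$ and $\bar f_t(x)=f_t(x,\dots,x)$. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

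#### 1.1.2 The minimax regret

A policy chooses $x_t\in\mathcal X$ from $y_1,\dots,y_{t-1}$ and its own randomness. We study the minimax policy regret

$$\mathfrak M(T,\mathcal X,m,\beta)=\inf_{\text{policies}}\ \sup_{f_1,\dots,f_T}\Big\{\mathbf E\sum_{t=1}^Tf_t(\mathbf x_t)-\min_{x\in\mathcal X}\sum_{t=1}^T\bar f_t(x)\Big\},$$

where the supremum is over sequences that satisfy (L1) and (L2).

### 1.2 Connections to earlier work

**Bandit control and losses with memory.** With full information, regret of order $\sqrt T$ is attainable for convex losses with memory [2] and for linear control [1]. Under bandit feedback, Gradu, Hallman and Hazan [13] obtained $\tilde O(T^{3/4})$ for convex costs, and Cassel and Koren [5] obtained $\tilde O(T^{2/3})$ for smooth convex costs. The exponent $2/3$ also follows by combining the blocking method of Arora, Dekel and Tewari [3] with a $\sqrt T$ algorithm for bandit convex optimization [4, 10].

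For strongly convex and smooth costs, a sequence of papers established the rate $\tilde O(\sqrt T)$ under progressively weaker assumptions [5, 18, 16, 17]. To our knowledge, no exponent below $2/3$ was known for smooth convex costs.

Suggala, Sun, Netrapalli and Hazan [16] also state an $\tilde\Omega(T^{2/3})$ lower bound for smooth quadratic losses with memory. We do not re-examine their construction here. Theorem 1 shows that no such bound holds under (L1) and (L2). Corollary 2 shows that it does hold if the losses may contain an unbounded offset with bounded increments.

**Bandits with switching costs.** With finitely many actions and a unit cost per switch, the exponent is $2/3$. Cesa-Bianchi, Dekel and Shamir [6] proved this for losses with bounded increments, and Dekel, Ding, Koren and Peres [8] proved it for bounded losses. Gan [11] recently found the exact rate $(T/\log T)^{2/3}$, using an algorithm that switches at random times within blocks.

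We also randomize transition times, and our noise process uses the dyadic parent structure of [8], with different amplitudes. The difference in our setting is that a unit move spread over $L$ rounds costs only $1/L$ in squared movement.

**Estimation from random linear observations.** Proposition 1 uses the method of Pathak, Wainwright and Xiao [14] for estimation under elliptical constraints. They consider estimators that are linear given a random operator. They replace the worst-case vector by a covariance matrix with a trace constraint, and then exchange the infimum and the supremum. Their lower bound comes from a Fisher information calculation made conditionally on the operator.

That paper does not treat sequential decisions. In Section 2.2 we apply its method with the learner's path as the operator and the adversary's offsets as the constrained vector. Theorem 2 uses a similar Fisher information calculation. Since the path there is chosen adaptively, we prove the required information inequality directly.

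**Other tools.** That inequality is a form of the van Trees inequality [12]. Using the average action as an estimator for quadratic losses follows Shamir [15]. Our partition of unity is a convex analogue of the IMS localization formula for Schrödinger operators [7]. Interleaving copies of an algorithm to absorb delay is due to Weinberger and Ordentlich [19].

## 2 Main results

Section 2.1 states the upper and lower bounds. Section 2.2 describes a covariance problem in which the same exponent arises.

### 2.1 Upper and lower bounds

**Theorem 1 (Upper bound).** For every $T\ge2$,
$$\mathfrak M(T,\mathcal X,m,\beta)\le d^{7/2}\,\mathrm{polylog}(dT)\,(\beta m^3)^{1/5}\,T^{3/5}.$$
The same policy keeps this guarantee if each observation is perturbed by at most $1/T$, provided that the perturbation is determined by the actions played so far.

See Section 4.1 for the proof.

The lower bound uses $d=m=1$ and the losses

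$$f_t(x,x')=\frac1{16}\Big\{(x-x')^2+\alpha(x^2-2\theta x)+W_t+3\Big\}.\tag{2}$$

If $\alpha\in(0,1]$ and $|\theta|,|W_t|\le1$, these satisfy (L1) and (L2) with $\mathcal X=[-1,1]$ and $\beta=1$.

**Theorem 2 (Lower bound).** For every $T\ge1$ and $\alpha\in[T^{-2/5},1]$, there is a law for $(\theta,W_1,\dots,W_T)$ on $[-1,1]^{T+1}$ with the following property. Under the losses (2), every policy, even one that may play arbitrary real numbers, satisfies
$$\mathbf E\sum_{t=1}^T\big\{f_t(x_t,x_{t-1})-\bar f_t(\theta)\big\}\ge c\,\alpha^{-1/4}\sqrt T .$$

See Section 4.2 for the proof.

Take $\alpha=T^{-2/5}$, and let the losses depend only on the first coordinates of the last two actions. This gives $\mathfrak M(T,B_2^d,m,\beta)\ge cT^{3/5}$. Hence, for all fixed $d$, $m$ and $\beta$,
$$\mathfrak M(T,B_2^d,m,\beta)=\tilde\Theta(T^{3/5}).$$

**Form of the procedure.** A memoryless bandit algorithm proposes a new point about once every $T^{1/5}$ rounds. The learner moves to that point gradually, starting at a random time. While resting there, it takes one measurement.

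Smoothness alone does not make this motion cheap. At speed $1/L$, the loss changes by order $1/L$ per round, and accumulating this error gives back the rate $T^{2/3}$. We instead include the first-order effect of the motion in the convex function that the subroutine sees. The remaining error is of order $1/L^2$ per round.

### 2.2 A covariance functional with the same exponent

Under (2), the learner essentially observes its own path multiplied by an unknown slope, plus bounded offsets. Consider therefore the estimation problem $y=\theta x+w$ in $\mathbb R^T$. The path $x\neq0$ is observed and has a finitely supported law $P$, and $w$ is an unknown vector with $\|w\|^2\le T$.

An estimator $\langle a(x),y\rangle$ with $\langle a(x),x\rangle=1$ has error $\langle a(x),w\rangle$. The best worst-case risk of such an estimator is
$$V(P)=\inf_a\ \sup_{\|w\|^2\le T}\mathbf E\,\langle a(x),w\rangle^2 .$$
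Write $(Dx)_t=x_t-x_{t-1}$, with $x_0=0$. Let $\mathcal P_L$ be the set of laws with $\mathbf E\|x\|^2\le T$ and $\mathbf E\|Dx\|^2\le\pi^2T/L^2$.

**Proposition 1.** For every $P$,
$$V(P)=\sup\Big\{\mathbf E\big[(x^{\mathsf T}\Omega^{-1}x)^{-1}\big]:\ \Omega\succ0,\ \operatorname{Tr}\Omega\le T\Big\}.\tag{3}$$
If $L\ge2$ divides $T$, then
$$\frac{L}{33\,T}\le\inf_{P\in\mathcal P_L}V(P)\le\frac{2L}T .$$
The lower bound is witnessed by a matrix $\Omega$ with $\Omega^{-1}=3(L^{-1}I+L\,D^{\mathsf T}D)$.

See Appendix A.1 for the proof. The identity (3) is the duality of [14], applied to the offsets.

This calculation suggests the exponent. A learner moving at speed $1/L$ pays $T/L^2$ for its movement. It cannot resolve slopes below $\sqrt{L/T}$, and such slopes cost $\sqrt{LT}$ in regret. The two costs balance at $L=T^{1/5}$. The proof of Theorem 2 makes this rigorous for adaptive paths, using bounded offsets whose inverse covariance is dominated by the matrix in Proposition 1.

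## 3 Consequences of the main results

### 3.1 Linear control with bandit feedback

Consider the system
$$s_{t+1}=As_t+Bu_t+w_t,\qquad s_1=w_0,\qquad \|w_t\|\le1 .$$
The disturbances and the costs $c_t$ are fixed in advance. Each $c_t$ is convex with $\beta$-Lipschitz gradient, and $|c_t(0)|,\|\nabla c_t(0)\|\le\beta$. The controller sees $s_t$, chooses $u_t$, and then sees the number $c_t(s_t,u_t)$.

For $\kappa\ge1$ and $\gamma\in(0,1)$, define
$$\mathcal K=\big\{K:\ \|K\|\le\kappa,\ \ \|(A+BK)^i\|\le\kappa(1-\gamma)^i\ \text{ for all } i\ge0\big\}.$$
We assume that $\|B\|\le\kappa$, and that the controller knows $A$, $B$, the parameters $(\beta,\kappa,\gamma)$ and one matrix $K_0\in\mathcal K$. Its regret is its expected total cost minus that of the best feedback $u_t=Ks_t$ with $K\in\mathcal K$.

**Corollary 1.**

(a) There is a controller with regret at most $C_0T^{3/5}\log^CT$ for $T\ge2$, where $C_0$ depends only on $\beta,\kappa,\gamma$ and the dimensions.

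(b) There is a system with two state variables, one control, and $(\beta,\kappa,\gamma)=(1,2,1/2)$, on which every controller has worst-case regret at least $cT^{3/5}-1$. This holds even if the disturbance is a known constant and every cost is a positive semidefinite quadratic form.

See Appendix A.2 for the proof. In particular, the $\sqrt T$ guarantees of [5, 16, 17, 18] cannot be extended to all convex quadratic costs.

### 3.2 Offsets with bounded increments

The offset $W_t$ in (2) does not enter the regret, but its size determines the exponent.

**Corollary 2.** Consider the losses (2) with $\alpha=T^{-1/3}$, and replace the condition $|W_t|\le1$ by $|W_t-W_{t-1}|\le1$, where $W_0=0$. Then every policy has worst-case regret at least $cT^{2/3}$.

See Appendix A.3 for the proof. This is the analogue of the result of [6] for squared movement costs.

## 4 Proofs of Theorems 1 and 2

We give the main arguments here and defer routine calculations to Appendix B.

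### 4.1 Proof of Theorem 1

We use one external result, due to Fokkema, van der Hoeven, Lattimore and Mayo [10].

**Fact 1.** Let $\mathcal X\subset\mathbb R^d$ be a convex body, and let $N\ge1$ and $\delta\in(0,1)$. There is an algorithm with the following guarantee for every fixed sequence of convex functions $h_1,\dots,h_N:\mathcal X\to[0,1]$. In round $n$ it plays $X_n\in\mathcal X$ and observes $h_n(X_n)+\varepsilon_n$. Suppose that, given the past and $X_n$, the noise has mean zero and $\mathbf E\exp(\varepsilon_n^2)\le2$. Then with probability at least $1-\delta$,
$$\sum_{n}h_n(X_n)-\min_{x\in\mathcal X}\sum_nh_n(x)\le d^{7/2}\sqrt N\,\mathrm{polylog}(N,d,1/\delta).$$

We apply this with $N\le T$ and $\delta=1/T$, and we write the bound as $\Gamma\sqrt N$, where $1\le\Gamma\le d^{7/2}\mathrm{polylog}(dT)$.

Set
$$\ell=\big\lceil5(\beta m^3)^{2/5}T^{1/5}\big\rceil,\quad q=\lceil2\log_2T\rceil,\quad H=(2q+1)\ell,\quad N=\lceil T/H\rceil,\quad\Delta=\frac{\beta m^3}{\ell^2}.$$
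It suffices to prove the regret bound $C\Gamma\sqrt{TH}$. This is trivial if $H>T$, so assume that $H\le T$. Then
$$\ell\ge5m,\qquad N\le 2T/H\le T/\ell,\qquad\Delta\le\sqrt{\ell/T}\le N^{-1/2}.\tag{4}$$

The proof has four parts. We construct a slowly moving path, bound its loss by a sum of convex functions, estimate these functions, and pass the estimates to the algorithm of Fact 1.

#### 4.1.1 A slowly moving path

For $n=1,\dots,N+1$, *epoch* $n$ consists of the rounds $(n-1)H+1,\dots,nH$. Each epoch is divided into *slots* of length $\ell$, indexed in order by $-q,\dots,q$. Let $I_n$ be the union of epochs $n$ and $n+1$.

The learner records $y_t=0$ during the first epoch, and it simulates the rounds after $T$ with $y_t=0$. At an additive cost of $H$ in regret, we may therefore assume that $f_t=0$ for $t\le H$ and for $t>T$. It also clips each observation to $[0,1]$, which cannot increase the perturbation.

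Draw $J_1,\dots,J_{N+1}$ independently from $\{-q,\dots,q\}$, with $\mathbf P(J_n=i)$ proportional to $2^{-|i|}$. Let $t_n=(n-1)H+(J_n+q)\ell$, so that slot $J_n$ of epoch $n$ consists of the rounds $t_n+1,\dots,t_n+\ell$. Define
$$\chi(k)=\sin^2\Big(\frac\pi2\min\Big\{1,\frac{\max\{k,0\}}{\ell-m}\Big\}\Big),\qquad\varphi_n(t)=\chi(t-t_n)-\chi(t-t_{n+1}).$$
Given points $X_1,\dots,X_N\in\mathcal X$, the *nominal path* is
$$z_t=\sum_{n=1}^N\varphi_n(t)X_n .$$
The weights are nonnegative and sum to at most one, so $z_t\in\mathcal X$. The path moves to $X_n$ during slot $J_n$ of epoch $n$, and it arrives $m$ rounds before that slot ends.

Let $\Phi_n(t)=(\varphi_n(t),\dots,\varphi_n(t-m))\in\mathbb R^{m+1}$. Let $\psi_n(t)$ be the average of its entries, and put $v_n(t)=\Phi_n(t)-\psi_n(t)\mathbf 1$.

**Lemma 1.**

(a) We have $\Phi_n(t)=0$ if $t\le t_n$ or $t>t_{n+1}+\ell$, and $\Phi_n(t)=\mathbf 1$ if $t_n+\ell<t\le t_{n+1}$.

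(b) For $H<t\le NH$, we have $\sum_{n=1}^N\psi_n(t)=1$ and $\sum_{n=1}^Nv_n(t)=0$.

(c) We have $\|v_n(t)\|_\infty\le2m/\ell$ and $\|v_n(t)\|^2\le16(m^3/\ell^2)\,\psi_n(t)$.

See Appendix B.1 for the proof.

#### 4.1.2 Splitting the loss into convex pieces

For $a\in\mathbb R^{m+1}$ and $x\in\mathbb R^d$, write $a\otimes x=(a_0x,\dots,a_mx)$. For $x\in\mathcal X$, let $g_t(x)\in\mathbb R^{m+1}$ be the gradient of the map $a\mapsto f_t(a\otimes x)$ at $a=\mathbf 1$. By (L1) and $\|x\|\le1$,

$$0\le f_t\big((\mathbf 1+v)\otimes x\big)-\bar f_t(x)-\langle g_t(x),v\rangle\le\frac\beta2\|v\|^2\qquad\text{for all }v\in\mathbb R^{m+1}.\tag{5}$$

Taking $v=-e_j$ and using (L2) shows that $\|g_t(x)\|_\infty\le1+\beta/2\le2\beta$.

Define the deterministic functions
$$F_n(x)=\mathbf E\sum_{t\in I_n}\psi_n(t)\,f_t\Big(\frac{\Phi_n(t)}{\psi_n(t)}\otimes x\Big),\qquad
G_n(x)=\mathbf E\sum_{t\in I_n}\Big\{\psi_n(t)\bar f_t(x)+\langle g_t(x),v_n(t)\rangle\Big\}.$$
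The expectations are over $(J_n,J_{n+1})$. Terms with $\psi_n(t)=0$ are taken to be zero, and in that case $\Phi_n(t)=0$ as well. Each $F_n$ is convex, since it is a nonnegative combination of convex functions of $x$.

**Lemma 2 (Localization).** For every $x\in\mathcal X$,
$$0\le F_n(x)-G_n(x)\le16H\Delta\qquad\text{and}\qquad\sum_{n=1}^NF_n(x)\le\sum_{t=1}^T\bar f_t(x)+16NH\Delta .\tag{6}$$
If each $X_n$ is independent of $(J_n,J_{n+1})$, then
$$\mathbf E\sum_{t=1}^Tf_t(\mathbf z_t)\le\mathbf E\sum_{n=1}^NF_n(X_n).\tag{7}$$

*Proof.* Apply (5) with $v=v_n(t)/\psi_n(t)$ and multiply by $\psi_n(t)$. By Lemma 1(c), the remainder lies in $[0,8\Delta]$. Summing over the $2H$ rounds of $I_n$ gives the first claim.

Lemma 1(a) and (b) give $\sum_nG_n(x)=\sum_t\bar f_t(x)$, because the first-order terms cancel. This proves the second claim.

Finally, for $H<t\le T$,
$$\mathbf z_t=\sum_n\Phi_n(t)\otimes X_n=\sum_n\psi_n(t)\Big(\frac{\Phi_n(t)}{\psi_n(t)}\otimes X_n\Big),$$
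and the weights $\psi_n(t)$ sum to one. Apply Jensen's inequality to $f_t$, sum over $t$, and take expectations. The independence assumption then gives (7). ∎

#### 4.1.3 Estimating the pieces

The definition of $F_n$ involves points outside $\mathcal X^{m+1}$, so the learner cannot evaluate it directly. It can, however, estimate $G_n$ by moving slightly toward the origin.

Let $I_n^\circ$ be $I_n$ with its first and last slots removed. For $t\in I_n^\circ$, define
$$p_n(t)=\mathbf P(t_n+\ell<t\le t_{n+1}),\qquad a_n(t)=\frac{\mathbf E\,\psi_n(t)}{p_n(t)},\qquad b_n(t)=\frac{\mathbf E\,v_n(t)}{p_n(t)} .$$
Write $b_n=b_n^+-b_n^-$ for the decomposition into positive and negative parts, and set
$$\widehat F_n(x)=\frac1{2H}\sum_{t\in I_n^\circ}p_n(t)\Big\{a_n(t)\bar f_t(x)+f_t\big((\mathbf 1-b_n^-(t))\otimes x\big)-f_t\big((\mathbf 1-b_n^+(t))\otimes x\big)\Big\}.$$

**Lemma 3.** For $t\in I_n^\circ$, we have $p_n(t)>0$, $0\le a_n(t)\le3$ and $\|b_n(t)\|_\infty\le4m/\ell<1$. For every $x\in\mathcal X$,
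$$|\widehat F_n(x)|\le4\qquad\text{and}\qquad\Big|\widehat F_n(x)-\frac{F_n(x)}{2H}\Big|\le29\Delta .$$

See Appendix B.2 for the proof.

The *probe* for index $n$ works as follows. Draw $\tau$ uniformly from $I_n$. If $\tau\notin(t_n+\ell,t_{n+1}]$, set $Z_n=0$ and do nothing. Otherwise $\tau\in I_n^\circ$, and we draw $(\delta,\omega)$ uniformly from the three pairs
$$\big(0,\ a_n(\tau)\big),\qquad\big(b_n^-(\tau),\ 1\big),\qquad\big(b_n^+(\tau),\ -1\big).$$
The learner then plays $x_{\tau-j}=(1-\delta_j)X_n$ for $j=0,\dots,m$, and sets $Z_n=3\omega y_\tau$. Thus $|Z_n|\le9$.

In every round not used by a probe, the learner plays $x_t=z_t$. All of these actions lie in $\mathcal X$. Probe $n$ uses only rounds in $(t_n+\ell-m,\,t_{n+1}]$, during which $z_t=X_n$. These intervals are disjoint, so different probes never conflict.

#### 4.1.4 Completing the proof of Theorem 1

Run two copies of the algorithm in Fact 1, each with horizon $N$. One copy proposes $X_n$ for odd $n$, and the other for even $n$. The copy that proposed $X_n$ receives as feedback a random bit with mean $\frac12+Z_n/200$. This bit is available by the end of epoch $n+1$, and $X_{n+2}$ is not needed before epoch $n+2$. The policy is therefore well defined.

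Let $\mathcal H_n$ be generated by the random seeds of the two copies, by $J_1,\dots,J_{n-1}$, and by the randomness used for the probes and bits with index at most $n-2$.

An executed probe $k$ ends by round $t_{k+1}$. The actions up to that round depend only on $X_1,\dots,X_k$, on $J_1,\dots,J_{k+1}$, and on probes $1,\dots,k$. By induction, bit $k$ is $\mathcal H_{k+2}$-measurable, and $X_n$ is $\mathcal H_n$-measurable. The variables $J_n$, $J_{n+1}$ and the random draws for probe $n$ are independent of $\mathcal H_n$. Hence (7) applies, and
$$\big|\mathbf E[Z_n\mid\mathcal H_n]-\widehat F_n(X_n)\big|\le5/T,$$
where the right side accounts for perturbed observations.

Define the convex functions $h_n=\frac12+F_n/(400H)$. By Lemma 3 and (4), they take values in $[\frac14,\frac34]$ on $\mathcal X$. Moreover, the conditional mean of bit $n$ given $\mathcal H_n$ differs from $h_n(X_n)$ by at most
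$$\frac{29\Delta+5/T}{200}\le\frac1{5\sqrt N}.$$
The same bound holds given the seed and past bits of the relevant copy, since these are $\mathcal H_n$-measurable. A bias of this size is harmless.

**Lemma 4.** Let $N\le T$, and let $h_1,\dots,h_N:\mathcal X\to[\frac14,\frac34]$ be convex. Run the algorithm of Fact 1 with binary feedback. Suppose that, given its seed and past feedback, the mean of bit $n$ is within $1/(5\sqrt N)$ of $h_n(X_n)$. Then its expected regret is at most $(\Gamma+1)\sqrt N$.

See Appendix B.3 for the proof.

Extend the sequence of each copy to length $N$ with constant functions $\frac12$ and fair bits. Lemma 4 then gives, for every $x\in\mathcal X$,
$$\mathbf E\sum_{n=1}^N\big\{F_n(X_n)-F_n(x)\big\}\le800(\Gamma+1)H\sqrt N.\tag{8}$$

It remains to bound the cost of the probes. Put $\eta=4m/\ell$. Every action has the form $x_t=(1-\delta)z_t$ for some $\delta\in[0,\eta]$. Hence $\mathbf x_t=(1-\eta)\mathbf z_t+\eta\mathbf z'$ for some $\mathbf z'\in\mathcal X^{m+1}$. Convexity and (L2) give $f_t(\mathbf x_t)\le f_t(\mathbf z_t)+\eta$. Each probe affects the loss in at most $2m+1$ rounds, so all probes together cost at most
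$$12Nm^2/\ell\le12NH\Delta .$$

Combining this with (6), (7), (8) and the cost of the first epoch, the regret is at most
$$H+28NH\Delta+800(\Gamma+1)H\sqrt N\le C\Gamma H\sqrt N\le C\Gamma\sqrt{2TH},$$
where we used (4). This proves Theorem 1. ∎

### 4.2 Proof of Theorem 2

The offsets do not depend on the actions, so under (2),
$$f_t(x_t,x_{t-1})-\bar f_t(\theta)=\frac1{16}\big\{(x_t-x_{t-1})^2+\alpha(x_t-\theta)^2\big\}\ge0 .$$
It therefore suffices to bound from below, for some $n\le T$, the quantity
$$R=\mathbf E\sum_{t=1}^n\big\{(x_t-x_{t-1})^2+\alpha(x_t-\theta)^2\big\}.$$
By conditioning on the learner's randomness, we may assume that the policy is deterministic. We may also assume that $R<\infty$. After known terms are removed, observing $y_t$ is equivalent to observing $Y_t=W_t-2\alpha\theta x_t$.

**Step 1: An information inequality for adaptive paths.** Let $\xi_0,\xi_1,\dots$ be independent with density $k(u)=\cos^2(\pi u/2)$ on $[-1,1]$. Extended by zero, $k$ is continuously differentiable. Its score $S=k'/k$ satisfies $\mathbf ES(\xi_0)=0$ and $\mathbf ES(\xi_0)^2=\pi^2$.

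Choose $r\in(0,1]$, parents $\rho(t)\in\{0,\dots,t-1\}$ and amplitudes $\sigma_t>0$. Set
$$\theta=r\xi_0,\qquad W_0=0,\qquad W_t=W_{\rho(t)}+\sigma_t\xi_t,\qquad\mathcal J(x)=\sum_{t=1}^n\frac{(x_t-x_{\rho(t)})^2}{\sigma_t^2}.$$
If $\Omega$ is the covariance matrix of $(W_1,\dots,W_n)$, then $\mathcal J(x)=\operatorname{Var}(\xi_0)\,x^{\mathsf T}\Omega^{-1}x$. Up to a constant, this is the quadratic form in (3).

**Lemma 5.** Every deterministic policy with $R<\infty$ satisfies
$$\frac{\pi^2R}{\alpha n}\Big\{\frac1{r^2}+4\alpha^2\,\mathbf E\,\mathcal J(x)\Big\}\ge1 .$$

*Proof.* Put $Y_0=0$. Each $x_t$ is a function of $Y_1,\dots,Y_{t-1}$, so $(\theta,Y_1,\dots,Y_n)$ has the joint density
$$p(\theta,Y)=\frac1rk\Big(\frac\theta r\Big)\prod_{t=1}^n\frac1{\sigma_t}\,k\Big(\frac{Y_t-Y_{\rho(t)}+2\alpha\theta(x_t-x_{\rho(t)})}{\sigma_t}\Big).$$
For fixed $Y$, this is a nonnegative, compactly supported $C^1$ function of $\theta$. In particular, $\partial_\theta p=0$ wherever $p=0$. The score is
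$$U=\partial_\theta\log p=\frac{S(\xi_0)}r+2\alpha\sum_{t=1}^n\frac{x_t-x_{\rho(t)}}{\sigma_t}\,S(\xi_t).$$
Since $x_t$ is determined by $\xi_0,\dots,\xi_{t-1}$, the terms are martingale differences. They are square integrable because $R<\infty$. Thus
$$\mathbf EU^2=\pi^2\big\{r^{-2}+4\alpha^2\,\mathbf E\,\mathcal J(x)\big\}.$$

Let $\hat\theta=n^{-1}\sum_{t\le n}x_t$. By convexity, $\mathbf E(\hat\theta-\theta)^2\le R/(\alpha n)$. Integration by parts in $\theta$ gives
$$\mathbf E[(\hat\theta-\theta)U]=\iint(\hat\theta(Y)-\theta)\,\partial_\theta p\,d\theta\,dY=1 .$$
The Cauchy–Schwarz inequality completes the proof. ∎

**Step 2: Bounded offsets with the required covariance.** Let $L$ be a power of two, and divide time into consecutive blocks of length $L$. If $t$ is the first round of a block, set $\rho(t)=0$ and $\sigma_t=1/7$. Otherwise $t$ comes $i$ rounds after the first round of its block, where $1\le i<L$. Let $2^j$ be the largest power of two dividing $i$, and set
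$$\rho(t)=t-2^j,\qquad\sigma_t=\frac17\Big(\frac{2^j}L\Big)^{1/4}.$$

**Lemma 6.** With these choices, $|W_t|\le1$ for all $t$. If $L$ divides $n$, then every $x\in\mathbb R^n$ satisfies
$$\mathcal J(x)\le245\Big\{\frac{\|x\|^2}L+L\|Dx\|^2\Big\}.$$

See Appendix B.4 for the proof.

**Step 3: Choice of the scales.** Let $L$ be the largest power of two that is at most $\alpha^{-1/2}$, and let $n=L\lfloor T/L\rfloor$. Since $\alpha\ge T^{-2/5}$, we have $L\le T$ and hence $n\ge T/2$. Set
$$r=(\alpha^{5/2}T)^{-1/4}\le1,\qquad R_0=\alpha Tr^2=\alpha^{-1/4}\sqrt T .$$

The definition of $R$ gives $\mathbf E\|Dx\|^2\le R$ and $\mathbf E\|x\|^2\le2R/\alpha+2Tr^2$. Using Lemma 6 and $\frac12\alpha^{-1/2}\le L\le\alpha^{-1/2}$, we obtain
$$\alpha^2\,\mathbf E\,\mathcal J(x)\le245\big\{5\alpha^{3/2}R+4\alpha^{5/2}Tr^2\big\}=\frac{245}{r^2}\Big\{\frac{5R}{R_0}+4\Big\}.$$
Also, $R/(\alpha n)\le2r^2R/R_0$. Lemma 5 now gives
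$$C\,\frac R{R_0}\Big(1+\frac R{R_0}\Big)\ge1 .$$
Therefore $R\ge cR_0$, which proves Theorem 2. ∎

## 5 Discussion

For bounded, smooth and convex losses with memory, bandit feedback leads to the regret exponent $3/5$. The same exponent governs the control of a known linear system with smooth convex costs. It reflects a balance between two effects: slow motion is cheap, but it is hard to distinguish from a slowly varying offset.

Our bounds match in the exponent of $T$, but not in the logarithmic factors or in their dependence on $d$, $m$ and $\beta$. The factor $d^{7/2}$ comes entirely from the subroutine in Fact 1. We also do not know whether the rate $\alpha^{-1/4}\sqrt T$ of Theorem 2 is attainable for all smooth losses with curvature at least $\alpha$.

The upper bound uses joint convexity and smoothness of $f_t$ on the whole space, as is natural in control. We have not treated losses for which only $\bar f_t$ is convex, or systems with unknown dynamics.

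## Appendix A. Proofs from Sections 2 and 3

### A.1 Proof of Proposition 1

Fix the weights $a$. Both
$$\sup_{\|w\|^2\le T}\mathbf E\langle a,w\rangle^2\qquad\text{and}\qquad\sup_{\Omega\succeq0,\ \operatorname{Tr}\Omega\le T}\mathbf E[a^{\mathsf T}\Omega a]$$
equal $T\lambda_{\max}(\mathbf E[aa^{\mathsf T}])$. The objective $\mathbf E[a^{\mathsf T}\Omega a]$ is convex in $a$ and affine in $\Omega$, and $\Omega$ ranges over a compact convex set. Ky Fan's minimax theorem [9] lets us exchange the infimum and the supremum.

For $\Omega\succ0$, the minimum of $a^{\mathsf T}\Omega a$ subject to $\langle a,x\rangle=1$ is $(x^{\mathsf T}\Omega^{-1}x)^{-1}$. The inner infimum is concave and nonnegative in $\Omega$. Mixing with the identity therefore shows that singular matrices do not increase the supremum. This proves (3).

The eigenvalues of $D^{\mathsf T}D$ are
$$4\sin^2\Big(\frac{(2i-1)\pi}{4T+2}\Big)\ge\Big(\frac{2i}{3T}\Big)^2,\qquad i=1,\dots,T .$$
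Hence
$$\operatorname{Tr}(L^{-1}I+LD^{\mathsf T}D)^{-1}\le\int_0^\infty\frac{L\,du}{1+(2Lu/3T)^2}=\frac{3\pi T}4<3T,$$
so the stated matrix $\Omega$ is feasible. For $P\in\mathcal P_L$, we have $\mathbf E[x^{\mathsf T}\Omega^{-1}x]\le3(1+\pi^2)T/L\le33T/L$. Jensen's inequality gives the lower bound.

For the upper bound, take $x_t=\epsilon_{\lceil t/L\rceil}\sin(\pi t/L)$ with independent uniform signs $\epsilon_i$. Then $\|x\|^2=T/2$ and $|(Dx)_t|\le\pi/L$, so this law belongs to $\mathcal P_L$. With $a=2x/T$, independence of the signs and the Cauchy–Schwarz inequality within each block give
$$\mathbf E\langle a,w\rangle^2\le\frac4{T^2}\cdot\frac L2\,\|w\|^2\le\frac{2L}T .\qquad∎$$

### A.2 Proof of Corollary 1

**Part (a).** We use the disturbance-action parametrization of [1]. Below, $C_0$ denotes constants that depend only on $\beta,\kappa,\gamma$ and the dimensions. Put $w_t=0$ for $t<0$ and $A_0=A+BK_0$. Define
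$$\mathcal M=\big\{(M^{[1]},\dots,M^{[m]}):\ \|M^{[i]}\|\le2\kappa^2(1-\gamma)^{i-1}\big\},\qquad r_t(M)=\sum_{i=1}^mM^{[i]}w_{t-i}.$$
The controller recovers past disturbances from the states and plays $u_t=K_0s_t+r_t(M_t)$ with $M_t\in\mathcal M$. Then
$$s_t=\sum_{j\ge1}A_0^{j-1}w_{t-j}+\sum_{j\ge1}A_0^{j-1}B\,r_{t-j}(M_{t-j}).$$
Let $\hat s_t$ be obtained by keeping only $j\le m$ in the second sum, and put $\hat u_t=K_0\hat s_t+r_t(M_t)$.

By summing geometric series, all of these states and controls have norm at most $C_0$. On this bounded set, the costs are bounded by $C_0$ and are $C_0$-Lipschitz. Hence
$$|c_t(s_t,u_t)-c_t(\hat s_t,\hat u_t)|\le C_0(1-\gamma)^m .$$

The pair $(\hat s_t,\hat u_t)$ is an affine function of $(M_t,\dots,M_{t-m})$ that is fixed in advance, and its linear part has norm at most $C_0\sqrt m$. The convex body $\mathcal M$ has dimension at most $C_0m$ and Euclidean radius at most $C_0$. Rescale $\mathcal M$ into the unit ball, and map the range of the costs affinely into $[0,1]$. The functions $c_t(\hat s_t,\hat u_t)$ then satisfy (L1) and (L2) with smoothness at most $C_0m$.

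Take $m=\lceil C_0\log T\rceil$ with a large enough constant. The truncation error is then at most $1/T$, and it is determined by $M_1,\dots,M_t$. Theorem 1 gives regret at most $C_0T^{3/5}\log^CT$ against every constant choice $M\in\mathcal M$.

Finally, the feedback $K\in\mathcal K$ produces the controls
$$u_t=K_0s_t+\sum_{i\ge1}(K-K_0)(A+BK)^{i-1}w_{t-i}.$$
The first $m$ coefficients define an element of $\mathcal M$. Discarding the others changes each cost by at most $C_0(1-\gamma)^m\le C_0/T$. This proves (a).

**Part (b).** Take $A=0$, $B=(1,0)^{\mathsf T}$ and $w_t=(0,1)^{\mathsf T}$ for all $t\ge0$. Then $s_t=(u_{t-1},1)$, where $u_0=0$. Draw $(\theta,W)$ as in Theorem 2 with $\alpha=T^{-2/5}$. For a state $s=(s',s'')$, define
$$c_t(s,u)=\frac1{16}\Big\{(u-s')^2+\alpha(u-\theta s'')^2+(W_t+3-\alpha\theta^2)(s'')^2\Big\}.$$
This is a positive semidefinite quadratic form with $1$-Lipschitz gradient. Along every trajectory it equals $f_t(u_t,u_{t-1})$, and the states carry no further information.

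The gain $K=(0,\theta)$ belongs to $\mathcal K$, because $\|K\|\le1$, $\|BK\|\le1$ and $(BK)^2=0$. Its total cost is $\sum_t\bar f_t(\theta)+\theta^2/16$. Theorem 2 now gives (b). ∎

### A.3 Proof of Corollary 2

Apply Lemma 5 with $n=T$, $r=1$, $\rho(t)=t-1$ and $\sigma_t=1$. The offsets have increments bounded by one, and $\mathbf E\,\mathcal J(x)=\mathbf E\|Dx\|^2\le R$. For $\alpha=T^{-1/3}$, the lemma reads
$$\pi^2\,\frac R{T^{2/3}}\Big(1+\frac{4R}{T^{2/3}}\Big)\ge1 .$$
Hence $R\ge cT^{2/3}$. ∎

## Appendix B. Proofs from Section 4

### B.1 Proof of Lemma 1

Part (a) holds because $\chi(k)=0$ for $k\le0$, $\chi(k)=1$ for $k\ge\ell-m$, and $t_n+\ell\le nH\le t_{n+1}$.

For part (b), the sum $\sum_{n=1}^N\varphi_n(t)$ telescopes to $\chi(t-t_1)-\chi(t-t_{N+1})$. This equals one for $H-m\le t\le NH$. Thus $\sum_n\Phi_n(t)=\mathbf 1$ for $H<t\le NH$, which gives both identities.

For part (c), the function $\varphi_n$ is a squared sine on its rising part and a squared cosine on its falling part, and the two parts do not overlap. Both $\varphi_n$ and $\sqrt{\varphi_n}$ are therefore Lipschitz with constant $\pi/(2(\ell-m))\le2/\ell$. This gives the bound on $\|v_n(t)\|_\infty$.

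Put $e_j=\sqrt{\varphi_n(t-j)}$. Then
$$\|v_n(t)\|^2=\frac1{2(m+1)}\sum_{i,j=0}^m(e_i^2-e_j^2)^2\le\frac{(2m/\ell)^2}{2(m+1)}\sum_{i,j=0}^m(e_i+e_j)^2\le\frac{8(m+1)m^2}{\ell^2}\,\psi_n(t).$$
Since $m+1\le2m$, the claim follows. ∎

### B.2 Proof of Lemma 3

Let $t$ lie in slot $i>-q$ of epoch $n$. Then
$$p_n(t)=\mathbf P(J_n<i)\ge\mathbf P(J_n=i-1)\ge\tfrac12\mathbf P(J_n=i)>0 .$$
By Lemma 1(a), $\psi_n(t)=0$ unless $J_n\le i$, and $v_n(t)=0$ unless $J_n=i$. Hence $\mathbf E\psi_n(t)\le3p_n(t)$. By Lemma 1(c), $\|\mathbf Ev_n(t)\|_\infty\le(4m/\ell)\,p_n(t)$.

If $t$ lies in slot $i<q$ of epoch $n+1$, the same argument applies with $p_n(t)=\mathbf P(J_{n+1}>i)$. This proves the bounds on $a_n$ and $b_n$. All arguments of $f_t$ in the definition of $\widehat F_n$ then lie in $\mathcal X^{m+1}$, so $|\widehat F_n|\le4$.

Next, apply (5) with $v=-b_n^-(t)$ and with $v=-b_n^+(t)$, and subtract. The two remainders are nonnegative, so
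$$\Big|f_t\big((\mathbf 1-b_n^-(t))\otimes x\big)-f_t\big((\mathbf 1-b_n^+(t))\otimes x\big)-\langle g_t(x),b_n(t)\rangle\Big|\le\frac\beta2\|b_n(t)\|^2\le16\Delta .$$
Thus, for each $t\in I_n^\circ$, the summand of $2H\widehat F_n(x)$ differs from the corresponding summand of $G_n(x)$ by at most $16\Delta$.

For $t$ in the first slot of $I_n$, both $\psi_n(t)$ and $v_n(t)$ vanish unless $J_n=-q$. For $t$ in the last slot, they vanish unless $J_{n+1}=q$. Each of these events has probability at most $2^{-q}\le T^{-2}\le\ell^{-2}$. Since $\|g_t(x)\|_\infty\le2\beta$ and $\|v_n(t)\|_\infty\le1$, each omitted summand of $G_n(x)$ has absolute value at most
$$\ell^{-2}\big(1+2\beta(m+1)\big)\le5\Delta .$$

It follows that $|\widehat F_n-G_n/(2H)|\le21\Delta$. The first inequality in (6) adds a further $8\Delta$. ∎

### B.3 Proof of Lemma 4

Let $Q$ be the actual joint law of the algorithm's seed and feedback bits. Let $P$ be their law when bit $n$ has conditional mean exactly $h_n(X_n)$.

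Under $P$, the noise is conditionally centered and bounded by $3/4$, so Fact 1 applies. Let $E$ be the event that the regret exceeds $\Gamma\sqrt N$. Then $P(E)\le1/T$.

For two Bernoulli laws with means $p'$ and $p$, the second moment of the likelihood ratio under $p$ equals $1+(p'-p)^2/(p(1-p))$. In our case this is at most
$$1+\frac{16}3\cdot\frac1{25N}\le1+\frac1{4N}.$$
Conditioning successively on the rounds gives $\mathbf E_P(dQ/dP)^2\le e^{1/4}\le2$. By the Cauchy–Schwarz inequality, $Q(E)\le\sqrt{2/T}$.

The regret never exceeds $N/2$. Its expectation under $Q$ is therefore at most
$$\Gamma\sqrt N+\frac N2\sqrt{2/T}\le(\Gamma+1)\sqrt N .\qquad∎$$

### B.4 Proof of Lemma 6

Along the chain $t,\rho(t),\rho(\rho(t)),\dots$, the exponent $j$ increases strictly until the chain reaches the first round of the block. Thus
$$|W_t|\le\frac17\sum_{i\ge0}2^{-i/4}<1 .$$

Let $t$ be the first round of a block $\mathcal B$. For every $s\in\mathcal B$, we have $x_t^2\le2x_s^2+2L\sum_{u\in\mathcal B}(Dx)_u^2$. Average over $s$ and sum over blocks. The first rounds then contribute at most
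$$49\big\{2\|x\|^2/L+2L\|Dx\|^2\big\}$$
to $\mathcal J(x)$.

For a fixed exponent $j$, the intervals $(\rho(t),t]$ are disjoint and have length $2^j$. By the Cauchy–Schwarz inequality, the rounds with this exponent contribute at most
$$49\,(L/2^j)^{1/2}\,2^j\|Dx\|^2=49\,L\,(2^j/L)^{1/2}\|Dx\|^2 .$$
The sum of $(2^j/L)^{1/2}$ over $2^j\le L/2$ is less than $3$. Adding the contributions proves the lemma. ∎
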